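\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\f}{\mathrm f}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ff}[1]{\lceil #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathsf D}
\newcommand{\W}{\mathsf W}
\newcommand{\cH}{\mathcal H}
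\newcommand{\Tr}{\mathfrak T}
\newcommand{\npar}{\nabla_{\!\parallel}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\rto}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title{The Limit of Vanishing Aperture in Poroelasticity:\\
A Short Proof by Functional Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the quasi-static Biot equations in a medium crossed by a
poroelastic fracture whose coefficients scale with powers of its relative
width~$\eps$. Hörl, Kumar, and Rohde obtained a~priori estimates and
weak and strong convergence to limit models, with five regimes for the flow
and two for the mechanics. We give a short proof of these results. For
$\eps>0$, and in every limit regime, the system reduces to one equation
$(Mz)'+z=g$ with a self-adjoint contraction~$M$. Its explicit solution gives
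wellposedness and the estimates. Convergence of the solutions follows from
convergence of~$M$ by polynomial approximation. Several hypotheses become
unnecessary. Two borderline cases of the original statements are shown to
be false and are corrected.
\end{abstract}

\noindent\textbf{Key Words}\quad Biot equations, fractures, vanishing
aperture, functional calculus

\smallskip
\noindent\textbf{MSC Codes}\quad 35B40, 35B45, 47A60, 74F10, 76S05

\section{Introduction}

A fracture in a deformable porous rock can be far thinner than it is long
and still control the flow and the stress around it. Simulations therefore
treat it as an interface. To justify an interface law, one starts from a
fracture of positive relative width~$\eps$ and lets $\eps\to0$. The law that
appears depends on how the material in the fracture scales with~$\eps$.

Hörl, Kumar, and Rohde~\cite{HKR} carried out this limit for the
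quasi-static Biot equations~\cite{Biot}, posed in both the fracture and the
surrounding rock. Their main result has three parts: uniform estimates
\cite[Thm.~3.4]{HKR}, weak convergence to uniquely solvable limit models
\cite[Thms.~4.9--4.12, 4.15]{HKR}, and strong convergence
\cite[Thm.~3.6]{HKR}. Their proof is the only one we know of. It constructs
solutions by a Galerkin method, derives two energy estimates, passes to the
limit term by term, and compares two pairs of energy identities to obtain
strong convergence.

Here these time-dependent arguments are replaced by a formula. We eliminate
the displacement and measure the pressure by the sum of the stored energy
and the Darcy dissipation. The stored energy is then represented by a
self-adjoint operator $M_\eps$ with $0\le M_\eps\le1$, whatever the scaling,
and the Biot system becomes
\[
 (M_\eps z)'+z=g_\eps .
\]
This equation is solved by $\exp(-t/M_\eps)$. For $t>0$, the function
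$\mu\mapsto e^{-t/\mu}$ is continuous on the closed interval $[0,1]$, hence a
uniform limit of polynomials. So the solutions converge as soon as the
operators $M_\eps$ do, even if the limit operator has a kernel. What remains
is a stationary problem, and the regimes enter only through the choice of a
limit space.

The proof covers all regimes of~\cite{HKR} and uses none of its lemmas. It
needs no Dirichlet boundary for the pressure, no piecewise constancy of the
Biot tensor, no $H(\mathrm{div})$ regularity of the initial flux, and no
extra ellipticity hypothesis for uniqueness. It also reveals two cases in
which the statements of~\cite{HKR} need correction. One inequality in
\cite[Thm.~4.15]{HKR} must be strict. In one subcase of
\cite[Thm.~3.6(ii)]{HKR}, a compatibility condition is needed to exclude an
initial layer. We prove the corrected statements and give a counterexample
to each uncorrected one.

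The tools are classical. Eliminating the displacement goes back to Auriault
and Sanchez-Palencia~\cite{AS} and Showalter~\cite{Sho}; for poroelastic
plates, see~\cite{BHVZ}. Convergence of semigroups on varying spaces is due
to Trotter~\cite{Tro} and was developed further in~\cite{KS}, and for
degenerate semigroups in~\cite{Are,CtE}. Licht and Weller~\cite{LW} made it
a method for thin structures. The closest application is the treatment of a
soft viscoelastic layer in~\cite{BBLR}. Our stationary lemmas follow the
compactness and recovery scheme of Mosco~\cite{Mos}, and the passage from
polynomials to continuous functions is the argument of
\cite[Thm.~VIII.20]{RS}. The five flow regimes and the effective tangential
conductivity come from the rigid case~\cite{HR}. The scaling, the limit
models, and the idea behind the Korn estimate in Lemma~\ref{lem:coercive}
are those of~\cite{HKR}. Our contribution is the reduction that lets one
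formula handle all regimes.

Section~\ref{sec:model} sets up the problem. The estimates are stated in
Section~\ref{sec:apriori}, and the limit models and convergence theorems in
Section~\ref{sec:limit}. Sections~\ref{sec:p1}--\ref{sec:p3} contain the
proofs, and Appendix~\ref{sec:ex} contains the counterexamples.

\section{Poroelasticity with Full-Dimensional Fracture}\label{sec:model}

\subsection{Geometry and Notation}

Let $n\ge2$ and $I=(0,T)$ with $T<\infty$. We write points of $\mathbb R^n$
as $(y,s)\in\mathbb R^{n-1}\times\mathbb R$, and set $N=(0,\dots,0,1)$ and
$\npar\phi=\nabla\phi-(\partial_s\phi)N$. Let $\gamma\subset\mathbb R^{n-1}$
be a bounded Lipschitz domain. Let $a_\pm$ be Lipschitz functions with
$a:=a_++a_->0$ on $\overline\gamma$. The medium occupies
$\{y\in\gamma,\ -1-\eps a_-<s<1+\eps a_+\}$, and the fracture is the part
where $-\eps a_-<s<\eps a_+$. Replacing $s$ by $s\mp\eps a_\pm(y)$ in the two
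bulk parts and by $s/\eps$ in the fracture gives the fixed domains
\[
 \Omega_+=\gamma\times(0,1),\qquad \Omega_-=\gamma\times(-1,0),\qquad
 \Omega_\f=\{y\in\gamma,\ -a_-(y)<s<a_+(y)\}.
\]
Let $\Omega$ be their disjoint union, so that a function on $\Omega$ is a
triple $\phi=(\phi_+,\phi_-,\phi_\f)$. We write $\ip\cdot\cdot$ and
$\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\Omega)$, for scalar,
vector, and matrix fields alike. As in~\cite{HKR}, $\ff\lambda$ is the
function equal to $1$ on $\Omega_\pm$ and to $\lambda$ on $\Omega_\f$.
Constants in $\lesssim$ do not depend on~$\eps$.

In the new variables, the volume element is $\ff\eps\dd y\dd s$ and the
gradient is
\[
 \nabla^\eps\phi=\nabla\phi\mp\eps(\partial_s\phi)\npar a_\pm
 \ \text{ in }\Omega_\pm,\qquad
 \nabla^\eps\phi=\npar\phi+\eps^{-1}(\partial_s\phi)N\ \text{ in }\Omega_\f .
\]
Gradients act row by row on vector fields. We put $e(v)=\sym\nabla v$ and
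$e^\eps(v)=\sym\nabla^\eps v$.

Let $H^1_N=\{\psi\in L^2(\Omega_\f):\partial_s\psi\in L^2(\Omega_\f)\}$. Its
elements have traces $\Tr_\pm\psi(y)=\psi(y,\pm a_\pm(y))$. Integration in
$s$ gives
\begin{equation}\label{eq:trace}
 \|\Tr_\pm\psi\|_{L^2(\gamma)}\lesssim\|\psi\|_{H^1_N},\qquad
 \|\psi\|_{L^2(\Omega_\f)}\lesssim
 \|\Tr_\pm\psi\|_{L^2(\gamma)}+\|\partial_s\psi\|_{L^2(\Omega_\f)} .
\end{equation}
Set $H^\#=H^1(\Omega_+)\times H^1(\Omega_-)\times H^1_N$.

The outer boundary consists of $\partial\Omega_\pm\setminus\overline\gamma$
and the lateral boundary of $\Omega_\f$. Fix a measurable, possibly empty,
subset $\varrho_{\mathrm D}$ of it. We use the following spaces.
\begin{itemize}[itemsep=1pt]
\item $\Phi$ consists of the triples in $H^1(\Omega)$ that vanish on
$\varrho_{\mathrm D}$ and satisfy $\phi_\pm|_\gamma=\Tr_\pm\phi_\f$.
\item $V$ consists of the vector-valued triples in $H^1(\Omega)^n$ that
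vanish on the whole outer boundary and satisfy the same matching condition.
\item $\Phi^\#$ and $V^\#$ are the closures of $\Phi$ and $V$ in $H^\#$ and
$(H^\#)^n$.
\item $\Phi_{\mathrm b}$ and $V_{\mathrm b}$ consist of the pairs of $H^1$
functions on $\Omega_\pm$ with the same outer boundary conditions and no
condition on~$\gamma$.
\end{itemize}

We use Korn's inequality~\cite{OSY} in two standard forms. On a bounded
Lipschitz domain, $\|v\|_{H^1}\le C\|e(v)\|_{L^2}$ for fields that vanish on
a fixed nonempty open part of the boundary. On $H^1(\mathbb R^n)^n$, one has
$\|\nabla v\|_{L^2}^2\le2\|e(v)\|_{L^2}^2$.

\subsection{The Scaled Biot System}

The displacement $u$ and the pressure head $p$ satisfy
\[
 -\nabla\cdot\bigl(\mathbb Ce(u)-(p+G)\alpha\bigr)=f,\qquad
 \partial_t\bigl(\omega p+\alpha:e(u)\bigr)-\nabla\cdot(K\nabla p)=q .
\]
In the fracture, $\mathbb C,K,\omega,f,q$ carry the factors
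$\eps^{\nu_C},\eps^{\nu_K},\eps^{\nu_\omega},\eps^{\nu_f},\eps^{\nu_q}$.
There the Biot tensor $\alpha$ commutes with $N\otimes N$. Its blocks
$\alpha_\perp=(\alpha N\cdot N)N\otimes N$ and
$\alpha_\parallel=\alpha-\alpha_\perp$ carry the factors $\eps^{\nu_\perp}$
and $\eps^{\nu_\parallel}$. We denote the data on $\Omega$, with these
factors removed, by $\mathbb C^\eps,K^\eps$, and so on. Put
$\iota_j=(\nu_j+1)/2$ for $j\in\{C,K,\omega\}$, and
\[
 \theta=\max\{0,\iota_C-1\},\qquad \sigma=\max\{\tfrac12,\iota_C\},\qquad
 \kappa=\min\bigl\{\iota_\omega,\max\{0,\iota_K-1\}\bigr\}.
\]
Thus $\kappa>0$ exactly when $\nu_K>1$ and $\nu_\omega>-1$. We absorb the
weights and coefficients into the operators
\[
 \E_\eps v=\ff{\eps^{\iota_C}}(\mathbb C^\eps)^{1/2}e^\eps(v),\quad
 \D_\eps\phi=\ff{\eps^{\iota_K}}(K^\eps)^{1/2}\nabla^\eps\phi,\quad
 \W_\eps\phi=\ff{\eps^{\iota_\omega}}(\omega^\eps)^{1/2}\phi .
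\]
Let $\beta^\eps=\alpha^\eps$ in $\Omega_\pm$ and
$\beta^\eps=\eps^{\nu_\parallel+1-\iota_C}\alpha^\eps_\parallel
+\eps^{\nu_\perp+1-\iota_C}\alpha^\eps_\perp$ in $\Omega_\f$. Define
\begin{gather*}
 b_\eps(\phi,v)=\ip{\phi\beta^\eps}{\ff{\eps^{\iota_C}}e^\eps(v)},\qquad
 Q_\eps(t;\phi)=\ip{\ff{\eps^{\nu_q+1}}q^\eps(t)}{\phi},\\
 F_\eps(t;v)=\ip{\ff{\eps^{\nu_f+1}}f^\eps(t)}{v}+b_\eps(G^\eps,v).
\end{gather*}
For $\eps>0$ set $V_\eps=V$ and $\Phi_\eps=\Phi$. The weak problem of
\cite[Sec.~2.6]{HKR} then takes the following form.

\medskip\noindent\textbf{Problem $(\mathrm B_\eps)$.}
Find $u\in H^1(I;V_\eps)$ and $p\in L^2(I;\Phi_\eps)$, with
$\W_\eps p\in H^1(I;L^2)$, such that
\begin{subequations}
\begin{align}
 \ip{\E_\eps u}{\E_\eps v}-b_\eps(p,v)&=F_\eps(t;v),\label{eq:mech}\\
 \ip{\partial_t\W_\eps p}{\W_\eps\phi}+b_\eps(\phi,\partial_tu)
 +\ip{\D_\eps p}{\D_\eps\phi}&=Q_\eps(t;\phi)\label{eq:flow}
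\end{align}
\end{subequations}
for all $v\in V_\eps$, all $\phi\in\Phi_\eps$, and almost all $t$. Initially,
$(\W_\eps p)(0)=\W_\eps p^\eps_\ini$, and $u(0)$ satisfies \eqref{eq:mech}
with $t=0$ and $p=p^\eps_\ini$.

\section{A Priori Estimates}\label{sec:apriori}

Limits of the data as $\eps\to0$ carry the superscript $0$.

\begin{assumption}\label{as:data}
\leavevmode
\begin{enumerate}
\item The coefficients $\mathbb C^\eps,K^\eps,\omega^\eps,\alpha^\eps$ are
symmetric and uniformly bounded, and they converge in $L^\infty$. The first
three are uniformly positive definite, with $\mathbb C^\eps$ acting on
symmetric matrices. The function $G^\eps$ converges in $L^2$.
\item The force $f^\eps$ is bounded in $H^2(I;L^2)$ and converges in
$H^1(I;L^2)$. The source $q^\eps$ is bounded in $H^1(I;L^2)$ and converges
in $L^2(I;L^2)$.
\item We have $p^\eps_\ini\in\Phi$, $\|\D_\eps p^\eps_\ini\|\lesssim1$, and
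$p^\eps_\ini\to p^0_\ini$ in $L^2$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:exp}
The exponents satisfy
\[
 \nu_\omega\ge-1,\qquad \nu_q+1\ge\kappa,\qquad \nu_f+1\ge\theta,\qquad
 \min\{\nu_\parallel,\nu_\perp\}+1\ge\iota_C .
\]
\end{assumption}

Both assumptions are in force from now on. No restriction is placed on
$\nu_C$ or $\nu_K$ in this section.

\begin{theorem}\label{thm:apriori}
There is $\eps^*\in(0,1]$ such that, for $0<\eps\le\eps^*$, problem
$(\mathrm B_\eps)$ has a unique solution $(u^\eps,p^\eps)$. The functions
\[
 \ff{\eps^\theta}u^\eps,\quad \ff{\eps^\sigma}\nabla^\eps u^\eps,\quad
 \ff{\eps^{\iota_C}}e^\eps(u^\eps),\quad \ff{\eps^{\iota_\omega}}p^\eps
\]
are bounded in $H^1(I;L^2)$, and hence in $L^\infty(I;L^2)$, uniformly
in~$\eps$. The functions $\ff{\eps^\kappa}p^\eps$ and
$\ff{\eps^{\iota_K}}\nabla^\eps p^\eps$ are bounded in $L^\infty(I;L^2)$. The
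same bounds hold with $\nabla$ in place of $\nabla^\eps$ in the bulk.
\end{theorem}
\begin{proof}
See Section~\ref{sec:p1}.
\end{proof}

\begin{corollary}\label{cor:weak}
Every sequence $\eps\to0$ has a subsequence along which
\begin{enumerate}
\item $\ff{\eps^\theta}u^\eps$ converges weakly in $H^1(I;(H^\#)^n)$;
\item $p^\eps_\pm$ converges weakly in $H^1(I;L^2(\Omega_\pm))$ and
weakly-$*$ in $L^\infty(I;H^1(\Omega_\pm))$;
\item $p^\eps_\f$ converges weakly-$*$ in $L^\infty(I;H^1(\Omega_\f))$ if
$\nu_K\le-1$, weakly-$*$ in $L^\infty(I;H^1_N)$ if $\nu_K\le1$, and weakly
in $H^1(I;L^2(\Omega_\f))$ if $\nu_\omega=-1$.
\end{enumerate}
The limit displacement takes values in $V^\#$ if $\nu_C\le1$. The limit
pressure takes values in $\Phi$ if $\nu_K\le-1$ and in $\Phi^\#$ if
$\nu_K\le1$.
\end{corollary}
\begin{proof}
Since $\theta+1\ge\sigma$, Theorem~\ref{thm:apriori} gives boundedness in
each space. Closed subspaces are weakly closed.
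\end{proof}

\section{Limit Models and Convergence}\label{sec:limit}

\begin{assumption}\label{as:lim}
We have $\nu_C\ge1$, so that $\theta=\iota_C-1$. If $\kappa>0$, then also
$\nu_\perp>\theta+\kappa$ and $\nu_\parallel+1>\theta+\kappa$.
\end{assumption}

Under this assumption, every limit model is problem $(\mathrm B_0)$ for the
spaces and operators defined next. We use the convention $0^0=1$.

\subsection{The Mechanics Equation}

Let
\[
 V_0=V^\#\quad\text{if }\nu_C=1,\qquad
 V_0=V_{\mathrm b}\times\{w\in(H^1_N)^n:\Tr_\pm w=0\}\quad\text{if }\nu_C>1,
\]
with the norm of $(H^\#)^n$. Put $e^0(v)=e(v_\pm)$ in $\Omega_\pm$ and
$e^0(v)=\sym(\partial_sv_\f\otimes N)$ in $\Omega_\f$. With
$\beta^0=\lim\beta^\eps$, define
\begin{gather*}
 \E_0v=(\mathbb C^0)^{1/2}e^0(v),\qquad
 b_0(\phi,v)=\ip{\phi\beta^0}{e^0(v)},\\
 F_0(t;v)=\ip{\ff{0^{\nu_f+1-\theta}}f^0(t)}{v}+b_0(G^0,v).
\end{gather*}
The fracture part of $b_0$ is
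$\int_{\Omega_\f}\phi_\f\,\alpha^\eff\cdot\partial_sv_\f$, where
$\alpha^\eff=0^{\nu_\perp-\theta}\alpha^0N$.

\subsection{The Flow Equation}

Put $\nabla^0\phi=\nabla\phi_\pm$ in the bulk, and let
$\xi(\phi)=-(K^0N\cdot N)^{-1}K^0\npar\phi_\f\cdot N$. The space $\Phi_0$ and
the fracture part of $\nabla^0\phi$ depend on the regime as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 \text{regime}&\Phi_0&\nabla^0\phi\text{ in }\Omega_\f\\ \hline
 \nu_K<-1&\{\phi\in\Phi:\nabla\phi_\f=0\}&0\\
 \nu_K=-1&\{\phi\in\Phi:\partial_s\phi_\f=0\}&\npar\phi_\f+\xi(\phi)N\\
 |\nu_K|<1&\{\phi\in\Phi_{\mathrm b}\times H^1_N:\phi_\f(y,s)=\phi_\pm(y,0)\}&0\\
 \nu_K=1&\Phi^\#&(\partial_s\phi_\f)N\\
 \nu_K>1,\ \nu_\omega=-1&\Phi_{\mathrm b}\times L^2(\Omega_\f)&0\\
 \nu_K>1,\ \nu_\omega>-1&\Phi_{\mathrm b}&0
\end{array}
\end{equation}
Each space has the norm of the space in which it is defined. Set
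\[
 \D_0\phi=(K^0)^{1/2}\nabla^0\phi,\quad
 \W_0\phi=\ff{0^{\iota_\omega}}(\omega^0)^{1/2}\phi,\quad
 Q_0(t;\phi)=\ip{\ff{0^{\nu_q+1}}q^0(t)}{\phi}.
\]
The last row of \eqref{eq:table} is the case $\kappa>0$. There none of
$\D_0,\W_0,b_0,Q_0$ involves $\phi_\f$, and we regard a triple as an element
of $\Phi_0$ by discarding~$\phi_\f$.

These are the weak limit models of \cite[Sec.~4]{HKR}. In particular, for
$\nu_K=-1$ the fracture part of $\ip{\D_0p}{\D_0\phi}$ is
\[
 \int_\gamma aK_\gamma\npar p_\f\cdot\npar\phi_\f,\qquad
 K_\gamma=\frac1a\int_{-a_-}^{a_+}
 \Bigl(K^0-\frac{K^0N\otimes K^0N}{K^0N\cdot N}\Bigr)\dd s .
\]
The initial value of $p_\f$ is prescribed only when the storage term is
present.

\subsection{Convergence Theorems}

\begin{theorem}\label{thm:weak}
Let Assumption~\ref{as:lim} hold. Then $p^0_\ini\in\Phi_0$, and
$(\mathrm B_0)$ has a unique solution $(u^0,p^0)$. We have
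$p^0\in L^\infty(I;\Phi_0)$. The convergences in Corollary~\ref{cor:weak}
hold for the whole family, with limit $(u^0,p^0)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:p2}.
\end{proof}

\begin{theorem}\label{thm:strong}
Let Assumption~\ref{as:lim} hold. If $\kappa>0$, assume also that
$\nu_q+1>\kappa$.
\begin{enumerate}
\item As $\eps\to0$,
\begin{equation}\label{eq:strong}
 \E_\eps u^\eps\to\E_0u^0,\qquad \W_\eps p^\eps\to\W_0p^0,\qquad
 \D_\eps p^\eps\to\D_0p^0
\end{equation}
strongly in $L^2(I;L^2)$. The first two convergences also hold in
$H^1((\delta,T);L^2)$ for every $\delta\in(0,T)$.
\item Suppose in addition that $\D_\eps p^\eps_\ini\to\D_0p^0_\ini$ in $L^2$.
If $\nu_K=1$ and $\nu_\omega>-1$, suppose also that
\begin{equation}\label{eq:compat}
 \ip{\D_0p^0_\ini}{\D_0\phi}=Q_0(0;\phi)\quad
 \text{for all $\phi\in\Phi_0$ with $\W_0\phi=0$ and $b_0(\phi,\cdot)=0$.}
\end{equation}
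Then the first two convergences in \eqref{eq:strong} hold in $H^1(I;L^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:p3}.
\end{proof}

Written out on the subdomains, this is the list in \cite[Thm.~3.6]{HKR}.

\begin{corollary}\label{cor:strong}
In case \textup{(i)}, the following strong convergences hold in
$L^2(I;\cdot)$:
\begin{alignat*}{3}
 u^\eps_\pm&\to u^0_\pm,\quad p^\eps_\pm\to p^0_\pm\quad
  &&\text{in }H^1(\Omega_\pm),\\
 \eps^{\iota_C}e^\eps(u^\eps_\f)&\to e^0(u^0)&&\text{in }L^2(\Omega_\f),\\
 p^\eps_\f&\to p^0_\f&&\text{in }H^1(\Omega_\f),\ H^1_N,\ L^2(\Omega_\f)\quad
  &&\text{if }\nu_K\le-1,\ \nu_K\le1,\ \kappa=0,\text{ resp.},\\
 \eps^{-1}\partial_sp^\eps_\f&\to\xi(p^0)&&\text{in }L^2(\Omega_\f)
  &&\text{if }\nu_K=-1,\\
 \eps\npar p^\eps_\f&\to0&&\text{in }L^2(\Omega_\f)&&\text{if }\nu_K=1 .
\end{alignat*}
In case \textup{(ii)}, the convergences of $u^\eps_\pm$ and of the scaled
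strain hold in $H^1(I;\cdot)$. Moreover, $p^\eps_\pm$ converges in
$H^1(I;L^2(\Omega_\pm))$, and $p^\eps_\f$ converges in
$H^1(I;L^2(\Omega_\f))$ if $\nu_\omega=-1$.
\end{corollary}
\begin{proof}
The square roots of the coefficients and their inverses converge uniformly,
so they can be removed from \eqref{eq:strong}. In the bulk, replacing
$\nabla^\eps$ by $\nabla$ costs $O(\eps)$ by Theorem~\ref{thm:apriori}, and
Korn's inequality applies. In the fracture, split
$\eps^{\iota_K}\nabla^\eps p^\eps_\f\to\nabla^0p^0$ into tangential and normal
parts. For $\nu_K\le1$, apply \eqref{eq:trace} to $p^\eps_\f-p^0_\f$. For
$\nu_\omega=-1$, use the convergence of $\W_\eps p^\eps$.
\end{proof}

\begin{remark}[Comparison of hypotheses]
Assumptions 3.1 and 3.3 of \cite{HKR} imply Assumptions~\ref{as:data}
and~\ref{as:exp}. Their conditions on $\nu_q$ and $\nu_f$ are exactly
$\nu_q+1\ge\kappa$ and $\nu_f+1\ge\theta$. Assumption~\ref{as:lim} restates
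the conditions on $\nu_C$ and the Biot exponents in \cite[Thm.~3.6]{HKR}.
The further condition on $\nu_q$ in part~(i) of that theorem implies ours,
and the one in part~(ii) is not needed. The conditions on the initial data
in part~(ii) imply $\D_\eps p^\eps_\ini\to\D_0p^0_\ini$. The $L^2$
convergence of $p^\eps_\f$ concerns the case $\kappa=0$, since no limit
$p^0_\f$ is defined otherwise.
\end{remark}

\begin{remark}[The two corrections]\label{rem:corr}
First, \cite[Thm.~4.15]{HKR} allows $\nu_\perp=\theta+\kappa$ when
$\kappa>0$. Its proof uses the strict inequality, through
\cite[Lem.~6.5]{HKR}, and the statement is false for equality
(Appendix~\ref{ex:a}).

Second, \cite[Thm.~3.6(ii)]{HKR} omits \eqref{eq:compat}, and is false
without it (Appendix~\ref{ex:b}). When \eqref{eq:compat} fails, we obtain
convergence of the time derivatives only away from $t=0$. The condition
matters only for a barrier ($\nu_K=1$) without storage in which
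$\alpha^\eff$ vanishes on a set of positive measure. Indeed, in all other
rows of \eqref{eq:table}, and for $\nu_\omega=-1$, the equation
$\W_0\phi=0$ forces $\phi=0$. For $\nu_K=1$, it gives $\Tr_\pm\phi_\f=0$,
while $b_0(\phi,\cdot)=0$ makes $\phi_\f\alpha^\eff$ independent of~$s$.
Hence $\phi_\f\alpha^\eff=0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:apriori}}\label{sec:p1}

We start with two coercivity estimates.

\begin{lemma}\label{lem:coercive}
For small $\eps>0$, all $v\in V$, and all $\phi\in\Phi$,
\begin{align*}
 \|\ff{\eps^\theta}v\|_{H^\#}+\|\ff{\eps^\sigma}\nabla^\eps v\|
  &\lesssim\|\E_\eps v\|,\\
 \|\phi_\pm\|_{H^1(\Omega_\pm)}+\|\ff{\eps^\kappa}\phi\|
  &\lesssim\|\W_\eps\phi\|+\|\D_\eps\phi\| .
\end{align*}
\end{lemma}
\begin{proof}
In the bulk, $|\nabla^\eps v-\nabla v|\lesssim\eps|\nabla v|$, and likewise
for~$\phi$. For small $\eps$, this and Korn's inequality give the bulk
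estimates.

In the original variables, $v$ extends by zero to a field in
$H^1(\mathbb R^n)^n$. Therefore
$\|\ff{\eps^{1/2}}\nabla^\eps v\|\le\sqrt2\,\|\ff{\eps^{1/2}}e^\eps(v)\|$.
Multiply by $\eps^{\sigma-1/2}\le1$ and use $\sigma\ge\iota_C$ to bound
$\eps^\sigma\nabla^\eps v_\f$. Since $\theta+1\ge\sigma$, this bounds
$\eps^\theta\partial_sv_\f$. Then \eqref{eq:trace} and the trace theorem in
$\Omega_+$ bound $\eps^\theta v_\f$.

Finally, $\W_\eps\phi$ controls $\eps^{\iota_\omega}\phi_\f$, and
$\D_\eps\phi$ controls $\eps^{\iota_K-1}\partial_s\phi_\f$. By
\eqref{eq:trace}, we also control $\eps^{\max\{0,\iota_K-1\}}\phi_\f$. One of
these two weights on $\phi_\f$ is $\eps^\kappa$.
\end{proof}

Next we eliminate the displacement. The space $Y_\eps=\E_\eps V_\eps$ is
closed in $L^2$. Define $R_\eps\phi\in Y_\eps$, for $\phi\in L^2$, and
$r_\eps(t)\in Y_\eps$ by
\[
 \ip{R_\eps\phi}{\E_\eps v}=b_\eps(\phi,v),\qquad
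 \ip{r_\eps(t)}{\E_\eps v}=F_\eps(t;v)\qquad(v\in V_\eps).
\]
Since $\beta^\eps$ is bounded, $\|R_\eps\phi\|\lesssim\|\phi\|$. Since
$\nu_f+1\ge\theta$, Lemma~\ref{lem:coercive} shows that $r_\eps$ is bounded
in $H^2(I;L^2)$.

Let $\cH=L^2\times(L^2)^{n\times n}\times(L^2)^n$, with scalar product
$(\cdot,\cdot)$. Let $\Pi$ be the orthogonal projection that sets the third
component to zero. Put
\[
 J_\eps\phi=(\W_\eps\phi,\ R_\eps\phi,\ \D_\eps\phi),\qquad
 Z_\eps=J_\eps\Phi_\eps .
\]
For fixed $\eps$, the norm $\|J_\eps\cdot\|$ is equivalent to that of
$\Phi_\eps$, so $Z_\eps$ is closed. Let $P_\eps$ be the orthogonal projection
onto $Z_\eps$. Define $x_\eps=J_\eps p^\eps_\ini$, and $g_\eps(t)\in Z_\eps$
by
\begin{equation}\label{eq:g}
 (g_\eps(t),J_\eps\phi)
 =e^{-t}\bigl[Q_\eps(t;\phi)-\ip{r_\eps'(t)}{R_\eps\phi}\bigr]
 \qquad(\phi\in\Phi_\eps).
\end{equation}
Assumption~\ref{as:data}, Lemma~\ref{lem:coercive}, and $\nu_q+1\ge\kappa$
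give
\begin{equation}\label{eq:data}
 \|x_\eps\|+\|g_\eps\|_{H^1(I;\cH)}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:reduce}
The pair $(u,p)$ solves $(\mathrm B_\eps)$ if and only if
$\E_\eps u=R_\eps p+r_\eps$ and the function $z=e^{-t}J_\eps p$ satisfies
$z\in L^2(I;Z_\eps)$, $\Pi z\in H^1(I;\cH)$, and
\begin{equation}\label{eq:ode}
 P_\eps(\Pi z)'+z=g_\eps,\qquad(\Pi z)(0)=\Pi x_\eps .
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:mech} says that $\E_\eps u=R_\eps p+r_\eps$. Then
$\Pi J_\eps p=(\W_\eps p,\E_\eps u-r_\eps,0)$, so the regularity and the
initial conditions correspond. Since
$b_\eps(\phi,u')=\ip{R_\eps\phi}{(R_\eps p)'+r_\eps'}$, equation
\eqref{eq:flow} reads
\[
 \bigl((\Pi J_\eps p)'+(1-\Pi)J_\eps p,\ J_\eps\phi\bigr)
 =e^t(g_\eps,J_\eps\phi).
\]
Substituting $J_\eps p=e^tz$ gives \eqref{eq:ode}.
\end{proof}

We now solve \eqref{eq:ode}, dropping the index~$\eps$. The operator
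\[
 M=P\Pi|_Z
\]
is self-adjoint on $Z$, and $(My,y)=\|\Pi y\|^2$. Thus $0\le M\le1$, and
$\Pi$ vanishes on $\ker M$. For $t>0$, let $S(t)$ be obtained by applying to
$M$ the function $\mu\mapsto e^{-t/\mu}$, with value $0$ at $\mu=0$. By the
spectral theorem, $S$ is smooth on $(0,\infty)$, and its $j$th derivative
corresponds to the continuous function $(-\mu)^{-j}e^{-t/\mu}$ on $[0,1]$.
In particular,
\begin{equation}\label{eq:S}
 \|S^{(j)}(t)\|\le j!\,t^{-j},\qquad MS^{(j+1)}(t)=-S^{(j)}(t).
\end{equation}
Moreover, $S(t)\to0$ as $t\to\infty$, and the strong limit $S(0+)$ is the
projection onto $(\ker M)^\perp$.

Put $L(t)=-\Pi S'(t)$. Then $PL=S$, and
$\|L(t)y\|^2=(MS'(t)^2y,y)=-(S'(2t)y,y)$. Hence
\begin{equation}\label{eq:L}
 \|L(t)\|\le t^{-1/2},\qquad
 2\int_0^t\|L(\tau)y\|^2\dd\tau=\bigl(S(0+)y-S(2t)y,\ y\bigr).
\end{equation}
We write $(A*h)(t)=\int_0^tA(\tau)h(t-\tau)\dd\tau$.

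\begin{lemma}\label{lem:formula}
For $x\in Z$ and $g\in H^1(I;Z)$, problem \eqref{eq:ode} has a unique
solution. With $w=x-g(0)$, it satisfies
\begin{equation}\label{eq:formula}
 z=g+Sw-S*g',\qquad(\Pi z)'=-Lw+L*g'.
\end{equation}
Moreover,
$\|z\|_{L^\infty(I;\cH)}+\|\Pi z\|_{H^1(I;\cH)}
\le C(\|x\|+\|g\|_{H^1(I;\cH)})$, where $C$ depends only on~$T$.
\end{lemma}
\begin{proof}
Define $z$ by the first formula. Since $\Pi S(0+)=\Pi$ on $Z$, we have
$\Pi S(t)=\Pi-\int_0^tL$ on~$Z$. Fubini's theorem gives
\[
 \Pi z(t)=\Pi x+\int_0^t(-Lw+L*g')\dd\tau .
\]
This proves the second formula and the initial condition. Applying $P$ and
using $PL=S$, we get $P(\Pi z)'=g-z$. The bounds follow from $\|S\|\le1$,
from \eqref{eq:L}, and from
$\|L*g'\|_{L^2}\le2\sqrt T\,\|g'\|_{L^2}$.

If $z$ is any solution with $x=0$ and $g=0$, then $y(t)=\int_0^tz$ satisfies
$My'+y=0$ and $y(0)=0$. So $\frac12(My,y)'+\|y\|^2=0$, which forces $y=0$.
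\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Lemmas~\ref{lem:reduce} and~\ref{lem:formula} give existence and uniqueness.
With \eqref{eq:data}, they show that $\W_\eps p^\eps$ and
$\E_\eps u^\eps=R_\eps p^\eps+r_\eps$ are bounded in $H^1(I;L^2)$, and that
$\D_\eps p^\eps$ is bounded in $L^\infty(I;L^2)$. Now apply
Lemma~\ref{lem:coercive}.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:p2}

Assumption~\ref{as:lim} holds from here on. The constructions of
Section~\ref{sec:p1} also apply for $\eps=0$. Indeed, $\|\E_0v\|$ is
equivalent to the norm of $V_0$, by Korn's inequality in the bulk, by
$|e^0(v)|^2\ge\frac12|\partial_sv_\f|^2$ in the fracture, and by
\eqref{eq:trace}. Likewise, $\|\W_0\phi\|+\|\D_0\phi\|$ is equivalent to the
norm of $\Phi_0$, by \eqref{eq:trace} and, for $\nu_K=-1$, by
$|\nabla^0\phi|\ge|\npar\phi_\f|$. Also, $f^0\in H^2(I;L^2)$ and
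$q^0\in H^1(I;L^2)$ by weak compactness.

The inequality
$\sup_t\|h(t)\|^2\lesssim\|h\|_{L^2(I;L^2)}\|h\|_{H^1(I;L^2)}$ shows that
$f^\eps(t)$, $\partial_tf^\eps(t)$, and $q^\eps(t)$ converge in $L^2$ for
every $t\in\overline I$.

All stationary limits will come from the following form of Strang's second
lemma \cite[Sec.~4.2]{Cia}. If $X$ is a closed subspace of a Hilbert space
and $y\in X$, then
\begin{equation}\label{eq:strang}
 \|y-y_0\|\le\dist(y_0,X)+\sup\{(y-y_0,\eta):\eta\in X,\ \|\eta\|\le1\}.
\end{equation}
This holds because the supremum is the distance from $y$ to the projection
of $y_0$ onto~$X$. So, if $y_\eps\in X_\eps$ and $\dist(y_0,X_\eps)\to0$,
then $y_\eps\to y_0$ provided that every bounded sequence
$\eta_\eps\in X_\eps$ has a subsequence with $(y_\eps-y_0,\eta_\eps)\to0$.

\subsection{Test Functions}

\begin{lemma}\label{lem:dense}
The bulk parts of elements of $\Phi$ are dense in $\Phi_{\mathrm b}$, and
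those of $V$ are dense in $V_{\mathrm b}$. Every pair in $\Phi_{\mathrm b}$
with equal traces on $\gamma$ is a limit of bulk parts of functions
$\phi\in\Phi$ with $\partial_s\phi_\f=0$.
\end{lemma}
\begin{proof}
Suppose a pair has traces $h_\pm\in C_c^\infty(\gamma)$. Then
$\phi_\f=h_-+a^{-1}(s+a_-)(h_+-h_-)$ completes it to an element of $\Phi$,
and $\partial_s\phi_\f=0$ if $h_+=h_-$. It therefore suffices to approximate
by pairs with such traces. Each of the following steps preserves the outer
boundary condition and the equality of traces.

By truncation, assume that $\phi_\pm$ is bounded. Let $d$ be the distance to
$\partial\gamma\times\{0\}$, and let $\eta_j=\min\{1,(jd-1)^+\}$. The set
$\{d<2/j\}$ has measure $O(j^{-2})$, so $\nabla\eta_j$ is bounded in $L^2$.
Hence $\eta_j\phi_\pm\wto\phi_\pm$ in $H^1$. The closure of a subspace is
weakly closed, so we may assume that $\phi_\pm=0$ on $\{d<2r\}$ for some
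$r\in(0,1)$.

Choose $\chi\in C_c^\infty(-r,r)$ with $\chi(0)=1$. Then $\chi(s)\phi_\pm$
vanishes near the outer boundary. Mollify it in $y$ and add
$(1-\chi)\phi_\pm$. The resulting pairs converge to $\phi_\pm$ in $H^1$ and
have traces in $C_c^\infty(\gamma)$. For $V$, argue componentwise.
\end{proof}

For $\zeta\in C_c^\infty(\Omega_\f)$, define $\Theta\zeta\in\Phi$ by
\[
 (\Theta\zeta)_-=0,\qquad
 (\Theta\zeta)_\f=\int_{-a_-(y)}^s\zeta(y,s')\dd s',\qquad
 (\Theta\zeta)_+=(1-s)\,\Tr_+(\Theta\zeta)_\f .
\]
This also shows that $H^1_0(\Omega_\f)$ is dense in
$\{w\in H^1_N:\Tr_\pm w=0\}$. Indeed, if $\zeta_j\to\partial_sw$ in $L^2$,
then $w_j=(\Theta\zeta_j)_\f\to w$ in $H^1_N$ by \eqref{eq:trace}. The
functions $w_j-a^{-1}(s+a_-)\Tr_+w_j$ lie in $H^1_0(\Omega_\f)$ and have the
same limit.

\subsection{The Stationary Limit}

\begin{lemma}\label{lem:V}
\leavevmode
\begin{enumerate}
\item Let $v_\eps\in V$ with $\E_\eps v_\eps$ bounded. Along a subsequence,
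$\ff{\eps^\theta}v_\eps\wto v$ in $(H^\#)^n$ and $\E_\eps v_\eps\wto\E_0v$
in $L^2$, for some $v\in V_0$.
\item For $v$ in a dense subspace of $V_0$, there are $v_\eps\in V$ with
$\ff{\eps^\theta}v_\eps\to v$ in $H^1(\Omega)^n$ and
$\E_\eps v_\eps\to\E_0v$ in $L^2$.
\item If $\phi_\eps\to\phi$ in $L^2$, then $R_\eps\phi_\eps\to R_0\phi$.
Moreover, $r_\eps(t)\to r_0(t)$ and $r_\eps'(t)\to r_0'(t)$ for all
$t\in\overline I$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $w_\eps=\eps^\theta v_{\eps,\f}$, we have
\begin{equation}\label{eq:split}
 \eps^{\iota_C}\nabla^\eps v_{\eps,\f}
 =\eps\npar w_\eps+\partial_sw_\eps\otimes N .
\end{equation}

(i) Lemma~\ref{lem:coercive} gives a weak limit $v$. It also bounds
$\eps\npar w_\eps$ in $L^2$. This term tends to zero in distributions, hence
weakly, so $\E_\eps v_\eps\wto\E_0v$. If $\theta=0$, then $v\in V^\#$. If
$\theta>0$, then $\Tr_\pm w_\eps=\eps^\theta v_{\eps,\pm}|_\gamma\to0$. In
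both cases $v\in V_0$.

(ii) If $\theta=0$, take $v_\eps=v\in V$. If $\theta>0$, take
$v_\eps=\tilde v+(0,0,\eps^{-\theta}w)$ with $\tilde v\in V$ and
$w\in H^1_0(\Omega_\f)^n$. The limits $v=(\tilde v_+,\tilde v_-,w)$ are dense
in $V_0$ by the preceding subsection. Now use \eqref{eq:split}.

(iii) By (ii), $\dist(y,Y_\eps)\to0$ for every $y\in Y_0$. For a sequence as
in (i),
\[
 \ip{R_\eps\phi_\eps-R_0\phi}{\E_\eps v_\eps}
 =b_\eps(\phi_\eps,v_\eps)-\ip{R_0\phi}{\E_\eps v_\eps}
 \to b_0(\phi,v)-\ip{R_0\phi}{\E_0v}=0 .
\]
Apply \eqref{eq:strang}. The same argument works for $r_\eps$ and $r_\eps'$,
because $F_\eps(t;v_\eps)\to F_0(t;v)$, and likewise for $\partial_tF_\eps$.
\end{proof}

\begin{lemma}\label{lem:Phi}
\leavevmode
\begin{enumerate}
\item Let $\phi_\eps\in\Phi$ with $J_\eps\phi_\eps$ bounded. Along a
subsequence, $\phi_\eps\wto\phi$ in $L^2$ \textup(in the bulk only, if
$\kappa>0$\textup) for some $\phi\in\Phi_0$, and
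\begin{equation}\label{eq:Jweak}
 (J_\eps\phi_\eps,\eta)\to(J_0\phi,\eta)\qquad
 \text{for all }\eta\in\W_0\Phi_0\times Y_0\times\D_0\Phi_0 .
\end{equation}
\item We have $\dist(y,Z_\eps)\to0$ for every $y\in Z_0$. If $\nu_K>1$, then
$\Phi$ is dense in $\Phi_0$, and $J_\eps\phi\to J_0\phi$ for every
$\phi\in\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:coercive}, the bulk parts are bounded in $H^1$. In
$L^2(\Omega_\f)$, the functions
\[
 \eps^\kappa\phi_{\eps,\f},\qquad\eps^{\iota_K}\npar\phi_{\eps,\f},\qquad
 \eps^{\iota_K-1}\partial_s\phi_{\eps,\f}
\]
are bounded. So $\phi_\eps$ is bounded in $\Phi$ if $\nu_K\le-1$, and in
$\Phi^\#$ if $\nu_K\le1$. A weak limit $\phi$ has $\partial_s\phi_\f=0$ if
$\nu_K<1$, and $\nabla\phi_\f=0$ if $\nu_K<-1$. Thus $\phi\in\Phi_0$ in every
row of \eqref{eq:table}. The bulk terms in \eqref{eq:Jweak} converge, and we
check the fracture terms for each component of $\eta$.

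\emph{First component.} It vanishes in $\Omega_\f$ unless $\nu_\omega=-1$.
In that case $\phi_{\eps,\f}\wto\phi_\f$ in $L^2$.

\emph{Second component.} Since $R_\eps\phi_\eps$ is bounded, it suffices to
take $\E_0v$ with $v$ and $v_\eps$ as in Lemma~\ref{lem:V}(ii). Then
$\ip{R_\eps\phi_\eps}{\E_0v}=b_\eps(\phi_\eps,v_\eps)+o(1)$. By
\eqref{eq:split}, the fracture part of $b_\eps(\phi_\eps,v_\eps)$ is
\[
 \int_{\Omega_\f}\phi_{\eps,\f}\bigl(
 \eps^{\nu_\parallel+1-\theta}\alpha^\eps_\parallel:\npar w_\eps
 +\eps^{\nu_\perp-\theta}\alpha^\eps N\cdot\partial_sw_\eps\bigr),
\]
where $w_\eps\to v_\f$ in $H^1$. If $\kappa=0$, this tends to
$\int\phi_\f\alpha^\eff\cdot\partial_sv_\f$. If $\kappa>0$, it tends to zero
by Assumption~\ref{as:lim}, and $\alpha^\eff=0$.

\emph{Third component.} Write it as $\D_0\psi$. It vanishes in $\Omega_\f$
unless $\nu_K=\pm1$. If $\nu_K=1$, then $\eps\npar\phi_{\eps,\f}$ is bounded
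and tends to zero in distributions. Hence
$\eps\nabla^\eps\phi_{\eps,\f}\wto(\partial_s\phi_\f)N$. If $\nu_K=-1$, then
$K^0\nabla^0\psi\cdot N=0$ by the definition of $\xi$. So normal components
drop out, and the term is
\[
 \int_{\Omega_\f}\npar\phi_{\eps,\f}\cdot K^0\nabla^0\psi+o(1)
 \to\int_{\Omega_\f}\npar\phi_\f\cdot K^0\nabla^0\psi
 =\int_{\Omega_\f}\nabla^0\phi\cdot K^0\nabla^0\psi .
\]

(ii) The functions $\phi\in\Phi\cap\Phi_0$ are dense in $\Phi_0$, where
$\Phi\cap\Phi_0$ means $\Phi$ if $\nu_K\ge1$. For $\nu_K\le-1$ and $\nu_K=1$,
this holds by definition. Otherwise it follows from Lemma~\ref{lem:dense};
for $\nu_K>1$ we may add any element of $C_c^\infty(\Omega_\f)$ to~$\phi_\f$.

For such $\phi$, we have $\W_\eps\phi\to\W_0\phi$, and $R_\eps\phi\to R_0\phi$
by Lemma~\ref{lem:V}(iii). If $\nu_K\ne-1$, then also
$\eps^{\iota_K}\npar\phi_\f+\eps^{\iota_K-1}(\partial_s\phi_\f)N\to\nabla^0\phi$,
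as one reads off from \eqref{eq:table}. Hence $J_\eps\phi\to J_0\phi$.

If $\nu_K=-1$, use $\phi+\eps\Theta\zeta$ instead. Its scaled gradient tends
to $\npar\phi_\f+\zeta N$ in $\Omega_\f$, and the other limits are unchanged.
Therefore
$\limsup\dist(J_0\phi,Z_\eps)\lesssim\|\zeta-\xi(\phi)\|_{L^2(\Omega_\f)}$,
which is arbitrarily small.
\end{proof}

Applying Lemma~\ref{lem:Phi}(i) to $p^\eps_\ini$ shows that
$p^0_\ini\in\Phi_0$. So $x_0$ is defined, and $\Pi x_\eps\to\Pi x_0$ by
Lemma~\ref{lem:V}(iii).

For bounded $y_\eps\in Z_\eps$ and for $y_0\in Z_0$, write $y_\eps\rto y_0$
if $(y_\eps,\eta)\to(y_0,\eta)$ for all $\eta\in Z_0$. This weaker notion is
needed only for a \emph{critical source}, by which we mean
$\nu_q+1=\kappa>0$.

\begin{proposition}\label{prop:M}
Let $y_\eps\in Z_\eps$, $y_0\in Z_0$, and $h\in C([0,1])$.
\begin{enumerate}
\item If $\Pi y_\eps\to\Pi y_0$, then $M_\eps y_\eps\to M_0y_0$.
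\item If $y_\eps\to y_0$, then $h(M_\eps)y_\eps\to h(M_0)y_0$. The same holds
with $\rto$ in place of $\to$ in both places.
\item For every $t\in\overline I$, we have $g_\eps(t)\rto g_0(t)$. If the
source is not critical, then $g_\eps(t)\to g_0(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\phi_\eps$ and $\phi$ be as in Lemma~\ref{lem:Phi}(i). Note that
\eqref{eq:Jweak} applies to all $\eta$ in $Z_0$ and in $\Pi Z_0$.

(i) We have
\[
 (M_\eps y_\eps-M_0y_0,J_\eps\phi_\eps)
 =(\Pi y_\eps-M_0y_0,J_\eps\phi_\eps)\to(\Pi y_0-M_0y_0,J_0\phi)=0 .
\]
Apply \eqref{eq:strang} and Lemma~\ref{lem:Phi}(ii).

(ii) For polynomials, iterate (i). For continuous $h$, use the Weierstrass
theorem and $\|h(M_\eps)\|\le\max|h|$. If only $y_\eps\rto y_0$, take
$\eta\in Z_0$. Then $P_\eps\eta\to\eta$, so
\[
 (h(M_\eps)y_\eps,\eta)=(y_\eps,h(M_\eps)P_\eps\eta)
 \to(y_0,h(M_0)\eta)=(h(M_0)y_0,\eta).
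\]

(iii) By Lemma~\ref{lem:V}(iii) and \eqref{eq:Jweak},
$\ip{r_\eps'(t)}{R_\eps\phi_\eps}\to\ip{r_0'(t)}{R_0\phi}$. If the source is
not critical, then $Q_\eps(t;\phi_\eps)\to Q_0(t;\phi)$, since
$\eps^\kappa\phi_{\eps,\f}$ is bounded. By \eqref{eq:g} and \eqref{eq:Jweak},
$(g_\eps(t)-g_0(t),J_\eps\phi_\eps)\to0$, and \eqref{eq:strang} applies.

If the source is critical, then $\nu_K>1$. For fixed $\phi\in\Phi$,
equation \eqref{eq:g} gives $(g_\eps(t),J_\eps\phi)\to(g_0(t),J_0\phi)$.
Lemma~\ref{lem:Phi}(ii) and \eqref{eq:data} then yield
$g_\eps(t)\rto g_0(t)$.
\end{proof}

\subsection{Passing to the Limit in the Formula}

For $\eps\ge0$, let $z_\eps$ be given by \eqref{eq:formula}. By
\eqref{eq:S} and Proposition~\ref{prop:M}(i),(ii),
\begin{equation}\label{eq:init}
 S_\eps^{(j)}(t)x_\eps=-S_\eps^{(j+1)}(t)M_\eps x_\eps\to S_0^{(j)}(t)x_0
 \qquad(t>0,\ j\ge0).
\end{equation}
The derivatives $g_\eps'$ are only known to be bounded, so we integrate by
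parts in the convolution. For $A=S$ or $A=L$, and $0<\delta<t$,
\begin{equation}\label{eq:conv}
\begin{split}
 (A*g')(t)={}&\int_0^\delta A(\tau)g'(t-\tau)\dd\tau\\
 &+\Bigl[A(\delta)g(t-\delta)-A(t)g(0)
 +\int_\delta^tA'(\tau)g(t-\tau)\dd\tau\Bigr].
\end{split}
\end{equation}

\begin{lemma}\label{lem:z}
For every $t\in(0,T]$, we have $z_\eps(t)\rto z_0(t)$. If the source is not
critical, then $z_\eps(t)\to z_0(t)$.
\end{lemma}
\begin{proof}
The terms $g_\eps(t)$ and $S_\eps(t)(x_\eps-g_\eps(0))$ converge in the
stated sense, by Proposition~\ref{prop:M} and \eqref{eq:init}. Take
$A=S_\eps$ in \eqref{eq:conv}. For fixed $\delta$, the bracket converges in
the same sense, by Proposition~\ref{prop:M}, \eqref{eq:S}, and dominated
convergence. The remaining integral has norm at most
$\delta^{1/2}\|g_\eps'\|_{L^2(I;\cH)}\lesssim\delta^{1/2}$, uniformly in
$\eps\ge0$. Let $\delta\to0$.
\end{proof}

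\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Existence, uniqueness, and $p^0\in L^\infty(I;\Phi_0)$ follow from
Lemmas~\ref{lem:reduce} and~\ref{lem:formula} with $\eps=0$.

Fix $t\in(0,T]$. Let $\phi$ and $v$ be subsequential limits of $p^\eps(t)$
and $\ff{\eps^\theta}u^\eps(t)$, as in Lemmas~\ref{lem:Phi}(i)
and~\ref{lem:V}(i). Lemma~\ref{lem:z} and \eqref{eq:Jweak} give
$J_0\phi=J_0p^0(t)$, so $\phi=p^0(t)$. Test
$\E_\eps u^\eps=R_\eps p^\eps+r_\eps$ with elements of $Y_0$. This gives
$\E_0v=R_0p^0(t)+r_0(t)$, so $v=u^0(t)$.

The limits do not depend on the subsequence, so the whole family converges
weakly in $L^2$ at each $t>0$. By dominated convergence, every limit in
Corollary~\ref{cor:weak} equals $(u^0,p^0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:p3}

The source is now not critical. Recall that
$z_\eps=e^{-t}(\W_\eps p^\eps,\ \E_\eps u^\eps-r_\eps,\ \D_\eps p^\eps)$.
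By Lemma~\ref{lem:V}(iii) and dominated convergence, $r_\eps\to r_0$ in
$H^1(I;L^2)$. It therefore suffices to study $z_\eps$ and $(\Pi z_\eps)'$.
Put $w_\eps=x_\eps-g_\eps(0)$.

\begin{proof}[Proof of \textup{(i)}]
Lemma~\ref{lem:z} and dominated convergence give $z_\eps\to z_0$ in
$L^2(I;\cH)$. This is \eqref{eq:strong}.

For the derivative, use the second formula in \eqref{eq:formula}. By
\eqref{eq:L} and Young's inequality, the part of $L_\eps*g_\eps'$ that comes
from $\tau<\delta$ has norm at most
$2\delta^{1/2}\|g_\eps'\|_{L^2(I;\cH)}$ in $L^2(I;\cH)$. The rest is zero for
$t\le\delta$, and is the bracket in \eqref{eq:conv} for $t>\delta$. For fixed
$\delta$, it is bounded and converges at each $t$. Hence
\begin{equation}\label{eq:Lg}
 L_\eps*g_\eps'\to L_0*g_0'\quad\text{in }L^2(I;\cH).
\end{equation}
By \eqref{eq:init} and Proposition~\ref{prop:M}, we have
$L_\eps(t)w_\eps\to L_0(t)w_0$ for every $t>0$. These functions are
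$O(t^{-1/2})$ uniformly in $\eps$, so they converge in $L^2((\delta,T);\cH)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Now $x_\eps\to x_0$, so $w_\eps\to w_0$. The kernel of $M_0$ consists of the
$J_0\phi$ with $\W_0\phi=0$ and $R_0\phi=0$. By \eqref{eq:table}, it is
trivial unless $\nu_K=1$ and $\nu_\omega>-1$. In that case, \eqref{eq:g} and
\eqref{eq:compat} give
\[
 (w_0,J_0\phi)=\ip{\D_0p^0_\ini}{\D_0\phi}-Q_0(0;\phi)=0
\]
on the kernel. Thus $S_0(0+)w_0=w_0$ in all cases, and \eqref{eq:L} yields
\[
 \limsup_{\eps\to0}\int_0^\infty\|L_\eps w_\eps\|^2\dd t
 \le\tfrac12\|w_0\|^2=\int_0^\infty\|L_0w_0\|^2\dd t .
\]
Together with pointwise convergence, this implies $L_\eps w_\eps\to L_0w_0$
in $L^2((0,\infty);\cH)$. With \eqref{eq:Lg}, we obtain
$(\Pi z_\eps)'\to(\Pi z_0)'$ in $L^2(I;\cH)$.
\end{proof}

\appendix
\section{Two Counterexamples}\label{sec:ex}

These examples justify Remark~\ref{rem:corr} and are not used in the proofs.
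Let $n=2$, $\gamma=(0,1)$, and $a_\pm=\frac12$, with Dirichlet conditions on
the whole outer boundary. Let $\mathbb C^\eps$, $K^\eps$, and $\omega^\eps$
be the identity. Let $\alpha^\eps$ be zero in the bulk and the identity in
the fracture. Take $f^\eps=0$, $\nu_f=0$, and
$\nu_C=\nu_\parallel=\nu_\perp=1$. Then
\[
 b_\eps(\phi,v)=\int_{\Omega_\f}\phi_\f\,
 (\eps^2\partial_yv_1+\eps\,\partial_sv_2),\qquad b_0=0,\qquad F_0=0 .
\]
So the limit displacement predicted in~\cite{HKR} is zero. Fix a nonzero
$\psi\in C_c^\infty(\Omega_\f)$, extended by zero to the bulk.

\subsection{Equality in the Condition on the Biot Exponent}\label{ex:a}

Take $\nu_\omega=1$, $\nu_K=5$, $\nu_q=0$, $q^\eps=\psi$, and
$p^\eps_\ini=0$. Then $\kappa=1$ and $\nu_\perp=\theta+\kappa$, and the
hypotheses of \cite[Thm.~4.15]{HKR} hold. Suppose, as stated there, that
$u^\eps_\f\wto0$ in $H^1(I;(H^1_N)^2)$. By Theorem~\ref{thm:apriori}, a
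subsequence of $\eps p^\eps_\f$ converges weakly in $H^1(I;L^2(\Omega_\f))$
to some $\pi$, with $\pi(0)=0$.

Let $\chi\in C_c^\infty(\Omega_\f)$ and test \eqref{eq:flow} with
$\eps^{-1}\chi$. The Darcy term is $O(\eps)$, and the coupling term tends
weakly to zero. Hence $\partial_t\pi=\psi$, that is, $\pi=t\psi$. Testing
\eqref{eq:mech} with $\chi N$ gives $\int_{\Omega_\f}\pi\,\partial_s\chi=0$ in
the limit. So $\partial_s\psi=0$, a contradiction.

\subsection{An Initial Layer}\label{ex:b}

Take $\nu_K=1$, $\nu_\omega=3$, $\nu_q=2$, $q^\eps=0$, and
$p^\eps_\ini=\psi$. The hypotheses of \cite[Thm.~3.6(ii)]{HKR} hold, while
\eqref{eq:compat} fails. Here $g_\eps=0$ and
$x_\eps\to x_0=(0,0,(\partial_s\psi)N)\in\ker M_0$. So the limit solution is
zero. For $\eps>0$, the operator $M_\eps$ is injective, and \eqref{eq:L}
gives
\begin{equation}\label{eq:layer}
 \int_0^T\|(\Pi z_\eps)'\|^2\dd t
 =\tfrac12\bigl(x_\eps-S_\eps(2T)x_\eps,\ x_\eps\bigr)
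 \to\tfrac12\|\partial_s\psi\|^2>0 .
\end{equation}

Glue the three domains into a rectangle $O$. On $O$, the divergence has a
bounded right inverse from the mean-zero functions in $L^2(O)$ to
$H^1_0(O)^2$ \cite[Thm.~III.3.1]{Gal}. Given $\phi\in L^2$, extend $\phi_\f$
by a constant to have mean zero on $O$. We obtain $w\in H^1_0(O)^2$ with
$\nabla\cdot w=\phi_\f$ in $\Omega_\f$ and
$\|w\|_{H^1}\lesssim\|\phi_\f\|$. For $v=(w_1,\eps w_2)$, we have
$b_\eps(\phi,v)=\eps^2\|\phi_\f\|^2$ and $\|\E_\eps v\|\lesssim\|\phi_\f\|$.
Hence $\eps^2\|\phi_\f\|\lesssim\|R_\eps\phi\|$. Since $r_\eps'=0$, it follows
that
\[
 \|\eps^2\partial_tp^\eps_\f\|\lesssim\|\E_\eps\partial_tu^\eps\| .
\]
The conclusion of \cite[Thm.~3.6(ii)]{HKR} would give
$\partial_tp^\eps_\pm\to0$ and $\E_\eps\partial_tu^\eps\to0$ in $L^2$ in space
and time. Then $(\Pi J_\eps p^\eps)'\to0$. Since $\Pi x_\eps\to0$, also
$(\Pi z_\eps)'\to0$ in $L^2(I;\cH)$. This contradicts \eqref{eq:layer}.

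\end{document}
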